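\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\vp}{\varphi}
\newcommand{\scn}{\mathrm{sc}}

\title[$L$-packets for $\SL_n$, $\GSpin_4$, $\GSpin_6$, and their inner forms]
{The $L$-packets that occur for $p$-adic $\SL_n$, $\GSpin_4$, $\GSpin_6$, and their inner forms}
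\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $n$ and every $p$-adic field, which finite groups occur as
component groups of discrete, and of supercuspidal, $L$-parameters of $\SL_n$.
We deduce the exact list of sizes of the $L$-packets of $\SL_n$ and of the discrete
$L$-packets of each of its inner forms. We also find all component groups, packet sizes
and restriction multiplicities for $\GSpin_6$ and its inner forms, a problem left open
by Asgari and Choiy. In particular, $\GSpin_6$ has packets with sixteen members over
every proper finite extension of $\QQ_2$.
\end{abstract}

\maketitle

\section{Introduction}

In this article, we solve the existence problem for discrete $L$-packets of $\SL_n$ and
its inner forms over a $p$-adic field $F$: we decide which internal structures such a
packet can have (cf.\ Theorem \ref{main}). There is no hypothesis on $n$ or $p$.
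The answer also governs the groups $\GSpin_4$ and $\GSpin_6$, whose packets are
obtained by restriction from general linear groups (cf.\ Proposition \ref{four} and
Theorem \ref{six}).

For a connected reductive group $G$ over $F$, the Local Langlands Conjecture (LLC)
partitions the irreducible smooth representations of $G(F)$ into finite sets $\Pi_\vp(G)$,
indexed by $L$-parameters $\vp$. The members of $\Pi_\vp(G)$ correspond to certain
irreducible representations of a finite group $\cS_{\vp,\scn}$. Even where the LLC is
known, it does not say which groups $\cS_{\vp,\scn}$ arise. That is a question about the
Weil group $W_F$, and the answer depends on $F$.

The LLC for $\SL_n$ is due to Gelbart and Knapp \cite{GK82}, given the case of $\GL_n$
\cite{HT01,Hen00}. It was extended to the inner forms in \cite{HS12,ABPS16}. Asgari and
Choiy \cite{AC} deduced it for $\GSpin_4$, $\GSpin_6$, and their inner forms; for general
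spin groups of higher rank see \cite{Moe14,AMS22}. The packets that occur for $\SL_2$ and
its inner form are known from \cite{LL79}. The restriction to $\SL_n$ of a given
supercuspidal representation was studied by Moy and Sally in the tame case \cite{MS84},
and by Bushnell and Kutzko in general \cite{BK93}. For $\GSpin_6$, the structure of
$\cS_{\vp,\scn}$, the sizes of the packets and the multiplicities in restriction were left
open in \cite[\S\S 1, 6.3]{AC}, for want of a classification of the irreducible parameters
of $\SL_4$. We give the part of the classification that is needed, in every rank.

Let $\phi$ be an irreducible $n$-dimensional representation of $W_F\times\SL_2(\CC)$.
The characters $\chi$ of $F^\times$ with $\phi\otimes\chi\cong\phi$ form a finite group
$X(\phi)$. The commutators of the corresponding intertwining operators give an
alternating pairing $c_\phi$ on $X(\phi)$, and the pair $(X(\phi),c_\phi)$ determines
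$\cS_{\vp,\scn}$.

Now let $X$ be any finite group of characters of $F^\times$, and let $c$ be any alternating
pairing on it. Write $r$ for the order of the radical of $c$, and write $|X|=rd^2$. Let $q$
be the cardinality of the residue field, and let $e$ be the number of distinct restrictions
of members of $X$ to $\mu_{q-1}(F)$. We prove that $(X,c)$ comes from an irreducible
$\phi$ of dimension $n$ if and only if $rd$ divides $n$. Our main result is that it comes
from a supercuspidal representation of $\GL_n(F)$ if and only if
\begin{equation}\label{criterion}
rd \text{ divides } n
\quad\text{and}\quad
\gcd\Big(\frac{n}{rd},\ d\cdot\frac{q-1}{e}\Big)\text{ is a power of } p.
\end{equation}
Here and below, $1$ counts as a power of $p$.

Let $n_p$ be the largest power of $p$ dividing $n$. It follows that the sizes of the
$L$-packets of $\SL_n(F)$ are exactly the divisors of
\[
n\cdot n_p\cdot\gcd(n,q-1).
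\]
The sizes of the supercuspidal packets are exactly those divisors which are multiples of
$\gcd(n,q-1)$. There is a similar closed formula for the discrete packets of every inner
form (cf.\ Theorems \ref{inner} and \ref{split}).

For $\GSpin_6$ the sizes are $1,2,4$ when $p$ is odd, $1,2,4,8$ when $F=\QQ_2$, and
$1,2,4,8,16$ for all other $2$-adic fields. The last value is missing from the list in
\cite[\S 6.3]{AC}. We also correct one entry for an inner form of $\GSpin_4$
(cf.\ Remarks \ref{rem4} and \ref{rem6}).

The divisibility in \eqref{criterion} is Clifford theory. The representations with $r=1$
and $n=d$ are Heisenberg representations, familiar from the work of Koch and Zink
\cite{Koc77,Zin83}. The main point is the second condition. We derive its necessity from
Koch's theorem on primitive representations. For its sufficiency we tensor a Heisenberg
representation with one of the parameters of Swan conductor one studied in
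\cite{GR10,BH14}, twist, and induce. The slope of such a parameter lies below the first
possible wild break of an abelian extension. This is what prevents unwanted self-twists
when $p$ divides $n$.

We should say plainly what is not done here. We prove no new case of the LLC itself,
and we do not treat endoscopic character identities. Our method needs the derived group
to be of inner type $A$, so it does not reach $\GSpin_N$ for $N\geq 7$.

The paper is organized as follows. Section \ref{prelim} fixes the notation and recalls the
groups. Section \ref{restriction} expresses sizes and multiplicities through alternating
pairings. Section \ref{existence} proves the main theorem and derives the lists of sizes.
Sections \ref{sec4} and \ref{sec6} treat $\GSpin_4$ and $\GSpin_6$.

\section{The Preliminaries}\label{prelim}

\subsection{Notations and Conventions}
Let $F$ be a finite extension of $\QQ_p$ whose residue field has $q$ elements. For a finite
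extension $K$ of $F$ we write $\OO_K$ for the ring of integers. We write
$W_K\supset I_K\supset P_K$ for the Weil, inertia and wild inertia groups, and $W_K^u$ for
the ramification groups in the upper numbering. Characters of $K^\times$ and of $W_K$ are
identified by class field theory. A subscript $K$ on a representation denotes restriction to
$W_K$ or to $W_K\times\SL_2(\CC)$. Thus $\chi_K=\chi\circ N_{K/F}$ for a character $\chi$
of $F^\times$.

A finite group $X$ of characters of $F^\times$ is the character group of $\Gal(E/F)$ for a
unique abelian extension $E$. We call $E$ the \emph{field of $X$}.

A \emph{parameter} is a finite-dimensional semisimple complex representation of
$W_F\times\SL_2(\CC)$ which is smooth on $W_F$ and algebraic on $\SL_2(\CC)$. We call it
\emph{supercuspidal} if it is irreducible and trivial on $\SL_2(\CC)$. Under the LLC for
$\GL_n$, the irreducible parameters correspond to the essentially square integrable
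representations, and the supercuspidal ones to the supercuspidal representations.

For a parameter $\phi$ of dimension $n$ we set
\[
X(\phi)=\{\chi:\phi\otimes\chi\cong\phi\}.
\]
Taking determinants shows that $X(\phi)$ lies in the finite group $\cX_n$ of characters of
$F^\times$ of order dividing $n$. For $\chi\in X(\phi)$ choose an invertible operator
$A_\chi$ with
\begin{equation}\label{A}
A_\chi\,\phi(w)\,A_\chi^{-1}=\chi(w)\phi(w),\qquad w\in W_F\times\SL_2(\CC).
\end{equation}
If $\phi$ is irreducible, then $A_\chi$ is unique up to a scalar, and
\[
c_\phi(\chi,\eta)=A_\chi A_\eta A_\chi^{-1}A_\eta^{-1}\in\CC^\times
\]
is an alternating pairing on $X(\phi)$.

\subsection{Alternating Pairings}\label{pairings}
Let $X$ be a finite abelian group with invariant factors $b_1,b_2,\dots$, numbered so that
$b_{j+1}$ divides $b_j$. A finite abelian group is a subquotient of $X$ if and only if it
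embeds in $X$, if and only if its invariant factors divide those of $X$ term by term. We set
\[
\omega(X)=b_2b_4b_6\cdots.
\]
Then $\omega(X)^2$ divides $|X|$, and $\omega(Y)$ divides $\omega(X)$ for every
subquotient $Y$.

Let $c$ be an alternating pairing on $X$ with radical $R$. Then $X/R\cong B\times B$ for
some group $B$, and every group of the form $B\times B$ carries a non-degenerate
alternating pairing. We call $r=|R|$ and $d=|B|$ the \emph{invariants} of $(X,c)$. They
satisfy
\begin{equation}\label{rd}
|X|=rd^2,\qquad d=\omega(X/R)\ \big|\ \omega(X).
\end{equation}

Up to rescaling its basis, there is a unique twisted group algebra of $X$ over $\CC$ with
commutator pairing $c$. Its center is spanned by the basis vectors indexed by $R$, and it
is a product of $r$ copies of $M_d(\CC)$.

We write $\omega_F(m)=\omega(\cX_m)$. Let $N=[F:\QQ_p]$, and let $\mu(F)$ be the group of
roots of unity in $F$. From $F^\times\cong\ZZ\times\mu(F)\times\ZZ_p^N$ we get
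\begin{equation}\label{omega}
\omega_F(m)=\gcd(m,q-1)\cdot
\begin{cases}
m_p^{(N+1)/2}, & N \text{ odd},\\
m_p^{N/2}\,\gcd(m_p,|\mu(F)|), & N \text{ even}.
\end{cases}
\end{equation}
In particular,
\begin{equation}\label{omegan}
\gcd(n,\omega_F(n))=n_p\gcd(n,q-1).
\end{equation}

\subsection{Group Structures}\label{groups}
The inner forms of $\SL_n$ are the groups $\SL_m(D)\subset\GL_m(D)$, where $D$ is a
central division algebra of dimension $(n/m)^2$ over $F$. By \cite[\S 2]{AC} we have
\begin{align*}
\GSpin_4&\cong\{(g_1,g_2)\in\GL_2\times\GL_2:\det g_1=\det g_2\},\\
\GSpin_6&\cong\{(g_1,g_2)\in\GL_1\times\GL_4:g_1^2=\det g_2\},
\end{align*}
with respective dual groups
\begin{equation}\label{duals}
\frac{\GL_2(\CC)\times\GL_2(\CC)}{\{(z^{-1},z)\}}
\qquad\text{and}\qquad
\frac{\GL_1(\CC)\times\GL_4(\CC)}{\{(z^{-2},z)\}}.
\end{equation}
Let $D_2$ and $D_4$ be central division algebras of dimensions $4$ and $16$. The other
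inner forms are defined by the same equations, with reduced norms in place of determinants:
\begin{align*}
\GSpin_4^{2,1}&\subset\GL_2\times\GL_1(D_2), &
\GSpin_4^{1,1}&\subset\GL_1(D_2)\times\GL_1(D_2),\\
\GSpin_6^{2,0}&\subset\GL_1\times\GL_2(D_2), &
\GSpin_6^{1,0}&\subset\GL_1\times\GL_1(D_4).
\end{align*}

\section{Review of Results on Restriction}\label{restriction}

Let $G$ be one of the groups of Section \ref{groups}, and let $\widetilde G$ be the
ambient product of general linear groups. Let $\vp$ be an $L$-parameter relevant for $G$.
It lifts to an $L$-parameter of $\widetilde G$, which corresponds to an irreducible
representation $\widetilde\sigma$. The packet $\Pi_\vp(G)$ is the set of constituents of
the restriction of $\widetilde\sigma$ to $G(F)$. These all occur with the same multiplicity,
which we call the \emph{multiplicity} of the packet. They are supercuspidal, or essentially
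square integrable, if and only if $\widetilde\sigma$ is \cite[Proposition 2.7]{Tad92}.
In the second case we call the packet \emph{discrete}.

Let $S_\vp$ be the image in the adjoint group of $\widehat G$ of the centralizer of $\vp$.
Let $S_{\vp,\scn}$ be its preimage in the simply connected group $\widehat G_{\scn}$.
We write $\cS_\vp$ and $\cS_{\vp,\scn}$ for their component groups. The second is a
central extension of the first by a quotient of the center of $\widehat G_{\scn}$.

The inner form $G$ determines a character $\zeta_G$ of that center. For $\SL_m(D)$ it is a
character of $\mu_n(\CC)$ with kernel $\mu_m(\CC)$. For $\GSpin_6$, $\GSpin_6^{2,0}$,
$\GSpin_6^{1,0}$ it is a character of $\mu_4(\CC)$ of order $1$, $2$, $4$. For $\GSpin_4$,
$\GSpin_4^{2,1}$, $\GSpin_4^{1,1}$ it is the character of $\mu_2(\CC)\times\mu_2(\CC)$
which is non-trivial on neither factor, on the second only, and on both.

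\begin{thm}[{\cite[Chapter 12]{HS12}, \cite[\S 3]{ABPS16}, \cite[Theorems 5.1 and 6.1]{AC}}]
\label{HS}
There is a bijection $\rho\mapsto\sigma_\rho$ from the set $\Irr(\cS_{\vp,\scn},\zeta_G)$
of irreducible representations with central character $\zeta_G$ onto $\Pi_\vp(G)$. The
multiplicity of $\sigma_\rho$ in $\widetilde\sigma$ is $\dim\rho$.
\end{thm}

Write the lift of $\vp$ as $\phi$, $(\phi_1,\phi_2)$ or $(\eta,\phi)$, according as $G$ is an
inner form of $\SL_n$, $\GSpin_4$ or $\GSpin_6$. In the first case $S_{\vp,\scn}$ consists
of all operators of determinant one which satisfy \eqref{A} for some $\chi$. By
\eqref{duals}, in the second case it consists of pairs of such operators for $\chi^{-1}$
and $\chi$, and in the third case of such operators with $\chi^2=1$. The centralizer of a
parameter in a general linear group is connected. Hence the map to $\chi$ gives
\begin{equation}\label{S}
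\cS_\vp\cong
\begin{cases}
X(\phi) & \text{for } \SL_n,\\
X(\phi_1)\cap X(\phi_2) & \text{for } \GSpin_4,\\
X(\phi)\cap\cX_2 & \text{for } \GSpin_6,
\end{cases}
\end{equation}
as in \cite[\S\S 5.3, 6.3]{AC}. In particular $\cS_\vp$ is abelian. The commutator of
$\cS_{\vp,\scn}$, followed by $\zeta_G$, is therefore an alternating pairing $\beta_G$ on
$\cS_\vp$.

\begin{pro}\label{count}
If $(\cS_\vp,\beta_G)$ has invariants $r$ and $d$, then $\Pi_\vp(G)$ has size $r$ and
multiplicity $d$.
\end{pro}

\begin{proof}
The members of $\Irr(\cS_{\vp,\scn},\zeta_G)$ are the simple modules of a twisted group
algebra of $\cS_\vp$ with commutator pairing $\beta_G$. Now apply Section \ref{pairings}
and Theorem \ref{HS}.
\end{proof}

\section{$L$-packets for $\SL_n$ and its inner forms}\label{existence}

\subsection{Restriction and Induction of Parameters}

\begin{lm}\label{clifford}
Let $\phi$ be an irreducible parameter of dimension $n$. Let $X$ be a subgroup of
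$X(\phi)$, let $E$ be its field, and let $r,d$ be the invariants of $(X,c_\phi)$. Then the
commutant of $\phi_E$ has basis $(A_\chi)_{\chi\in X}$, and
\[
\phi_E\cong(\tau_1\oplus\dots\oplus\tau_r)^{\oplus d}.
\]
Here the $\tau_j$ are irreducible, pairwise inequivalent, and conjugate under $W_F$.
In particular $n=rdk$, where $k=\dim\tau_1$.
\end{lm}

\begin{proof}
The abelian group $\Gal(E/F)$ acts on the commutant by conjugation. By Schur's lemma its
eigenspaces are the lines $\CC A_\chi$ with $\chi\in X$. So the commutant is a twisted
group algebra with pairing $c_\phi$, and is isomorphic to $M_d(\CC)^r$. The $\tau_j$ are
conjugate by Clifford's theorem.
\end{proof}

\begin{rem}
Each simple module of the twisted group algebra thus occurs exactly $k$ times in the space
of $\phi$. Hence $n$ and $(X(\phi),c_\phi)$ determine the finite group $S_{\vp,\scn}$ up to
conjugacy in $\SL_n(\CC)$.
\end{rem}

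The next lemma is the classical construction of Heisenberg representations.

\begin{lm}\label{heisenberg}
Let $K$ be a $p$-adic field. Let $Y$ be a finite group of characters of $K^\times$, with
field $E$ and with a non-degenerate alternating pairing $c$. Let $(B_y)_{y\in Y}$ be an
irreducible projective representation of $Y$ on $\CC^d$ with commutator pairing $c$.
Then there is an irreducible representation $H$ of $W_K$ on $\CC^d$, with finite image
and scalar on $W_E$, such that
\[
B_\chi H(w)B_\chi^{-1}=\chi(w)H(w),\qquad\chi\in Y,\ w\in W_K.
\]
\end{lm}

\begin{proof}
For $w\in\Gal(\bar K/K)$ let $y(w)\in Y$ be the element with $c(\chi,y(w))=\chi(w)$ for all
$\chi\in Y$. Then $y$ induces an isomorphism $\Gal(E/K)\cong Y$, and $w\mapsto B_{y(w)}$
is an irreducible projective representation. By Tate's theorem \cite[\S 6]{Ser77}, every
continuous complex projective representation of $\Gal(\bar K/K)$ lifts to a continuous
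linear one. Any such lift has the stated properties.
\end{proof}

\begin{lm}\label{induction}
Let $K/F$ be a finite abelian extension. Let $\psi$ be an irreducible parameter over $K$
whose determinant has finite order. There is a character $\theta$ of $K^\times$ such that
$\phi=\Ind_{W_K}^{W_F}(\psi\otimes\theta)$ is irreducible and
\[
X(\phi)=\{\chi:\chi_K\in X(\psi)\},\qquad c_\phi(\chi,\eta)=c_\psi(\chi_K,\eta_K).
\]
\end{lm}

\begin{proof}
Put $n=[K:F]\dim\psi$, and let $M$ be $n$ times the order of $\det\psi$. Let $x$ generate
$K$ over $F$, with $x$ so close to $0$ that $u=\exp x$ is defined. For $\gamma\neq1$ in
$\Gal(K/F)$, the unit $\gamma(u)/u=\exp(\gamma x-x)$ has infinite order. Hence the
characters $\theta$ of $\OO_K^\times$ with $(\theta^\gamma/\theta)^M=1$ form a subgroup of
infinite index. No group is a finite union of subgroups of infinite index \cite{Neu54}.
We may therefore choose a character $\theta$ of $K^\times$ with
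$(\theta^\gamma/\theta)^M\neq1$ for all $\gamma\neq1$.

Put $\psi'=\psi\otimes\theta$. Suppose that $(\psi')^\gamma\cong\psi'\otimes\chi_K$ with
$\chi\in\cX_n$. Taking determinants and raising to the power $M/\dim\psi$ gives
$(\theta^\gamma/\theta)^M=1$, so $\gamma=1$. The case $\chi=1$ shows that $\phi$ is
irreducible. Since $\phi_K=\bigoplus_\gamma(\psi')^\gamma$, the general case shows that
$\chi\in X(\phi)$ implies $\chi_K\in X(\psi)$.

Conversely, suppose that $\chi_K\in X(\psi)$, with operator $A$ as in \eqref{A}. Realize
$\phi$ by right translation on the functions $f$ with $f(hw)=\psi'(h)f(w)$ for
$h\in W_K\times\SL_2(\CC)$. The formula
\[
(A_\chi f)(w)=\chi(w)^{-1}Af(w)
\]
preserves this space and defines an operator satisfying \eqref{A}. These operators have the
same commutators as the operators $A$.
\end{proof}

\subsection{Tame and Wild Self-twists}

The first of the following lemmas forces self-twists to exist. The second provides
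representations with few of them.

\begin{lm}\label{tame}
Let $\ell\neq p$ be a prime, and let $L$ be a $p$-adic field containing $\mu_\ell$. Let
$\tau$ be an irreducible representation of $W_L$ whose dimension is divisible by $\ell$.
Then $X(\tau)$ contains a character of order $\ell$.
\end{lm}

\begin{proof}
Write $\tau=\Ind_{W_{L'}}^{W_L}\tau'$ with $\tau'$ primitive. The dimension of a primitive
irreducible representation is a power of $p$ \cite{Koc77}, so $\ell$ divides $[L':L]$.
It suffices to find a cyclic extension of $L$ of degree $\ell$ inside $L'$, since its
characters then fix $\tau$.

If $\ell$ divides the residue degree of $L'/L$, take the unramified extension. Otherwise
$\ell$ divides the ramification index, so a uniformizer of $L$ is a unit times an $\ell$-th
power in $L'$. In this case the map
$\OO_L^\times/(\OO_L^\times)^\ell\to\OO_{L'}^\times/(\OO_{L'}^\times)^\ell$ is injective,
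as one sees from the norm of the residue field extension. Both groups have order $\ell$, so
the map is bijective. Hence some uniformizer of $L$ has an $\ell$-th root in $L'$, and this
root generates the required extension.
\end{proof}

\begin{lm}\label{wild}
Let $K$ be a $p$-adic field and let $k>1$. There is a $k$-dimensional representation $\tau$
of $W_K$, with finite image, which has the following properties for every finite abelian
extension $E/K$ whose tame ramification index is prime to $k$.
\begin{enumerate}
\item The restriction of $\tau$ to $I_E$ is irreducible.
\item If $\chi$ is a character of $W_K$ with $\tau_E\otimes\chi_E\cong\tau_E$, then $\chi$
is trivial on $P_E$.
\end{enumerate}
\end{lm}

\begin{proof}
The group $\GL_k(K)$ has supercuspidal representations of conductor $k+1$, the simple
or epipelagic ones \cite{GR10,BH14}. Their parameters are irreducible of Swan conductor
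$1$. Let $\tau$ be one of them, twisted by an unramified character so as to have finite
image. Its only slope is $1/k$. That is, $W_K^u$ has no non-zero fixed vector for
$0<u\leq 1/k$, and acts trivially for $u>1/k$. In particular $\tau$ is trivial on $W_K^1$.

The groups $P_K$ and $W_K^u$, for $0<u\leq1$, all have the same image in
$W_K^{\mathrm{ab}}\cong K^\times$, namely the group of principal units
\cite[Chapter XV]{Ser79}. Since $E/K$ is abelian, this has two consequences for
$0<u\leq1$. First,
\[
W_K^u=(W_K^u\cap W_E)\cdot W_K^1.
\]
Second, the Herbrand function of $E/K$ is $u\mapsto e_0u$ in this range, where $e_0$ is the
tame ramification index, and so $W_K^u\cap W_E=W_E^{e_0u}$.

Thus $\tau(W_E^{e_0u})=\tau(W_K^u)$ for $0<u\leq1$, and the only slope of $\tau_E$ is
$e_0/k$. An $I_E$-stable subspace of dimension $j$ has Swan conductor $je_0/k$. This is an
integer \cite[Chapter VI]{Ser79}, so $k$ divides $j$. This proves (1).

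For (2), let $x\in P_E$. Choose $y\in W_K^1$ with the same image as $x$ in
$W_K^{\mathrm{ab}}$. Then $y\in W_E$ and $\tau(y)=1$. A self-twist of $\tau_E$ is trivial on
the kernel of $\tau_E$, so $\chi(x)=\chi(y)=1$.
\end{proof}

\subsection{Internal Structure of the Discrete $L$-packets}

\begin{thm}\label{main}
Let $X$ be a finite group of characters of $F^\times$, and let $c$ be an alternating
pairing on $X$ with invariants $r$ and $d$. Let $e$ be the order of the image of $X$ in
the character group of $\mu_{q-1}(F)$.
\begin{enumerate}
\item There is an irreducible parameter $\phi$ of dimension $n$ with
$(X(\phi),c_\phi)=(X,c)$ if and only if $n=rdk$ for an integer $k$.
\item There is a supercuspidal parameter $\phi$ of dimension $n$ with
$(X(\phi),c_\phi)=(X,c)$ if and only if $n=rdk$ for an integer $k$ such that
$\gcd\big(k,\,d(q-1)/e\big)$ is a power of $p$.
\end{enumerate}
\end{thm}

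\begin{proof}
Let $R$ be the radical of $c$, and let $K\subset E$ be the fields of $R$ and $X$.
Restriction to $W_K$ identifies $X/R$ with the character group $Y$ of $\Gal(E/K)$. This
group has order $d^2$, and $c$ is non-degenerate on it.

The norm group $\mathcal N=N_{E/F}(E^\times)$ is the common kernel of the members of $X$.
Hence
\begin{equation}\label{norms}
|\mathcal N\cap\mu_{q-1}(F)|=(q-1)/e.
\end{equation}

\emph{Necessity.} Lemma \ref{clifford} gives $n=rdk$. Suppose now that $\phi$ is
supercuspidal, and let $\ell\neq p$ be a prime dividing $k$. We must show that $\ell$
divides neither $(q-1)/e$ nor $d$.

Suppose that $\ell$ divides $(q-1)/e$. The group $\mathcal N$ is the product of an infinite
cyclic group, the group in \eqref{norms}, and a pro-$p$ group. So
$\Hom(\mathcal N,\mu_\ell)$ has order $\ell^2$, and so does $\Hom(E^\times,\mu_\ell)$.
Composition with the norm embeds the first group in the second, and is therefore bijective.
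It follows that every character of $E^\times$ of order $\ell$ equals $\chi_E$ for some
character $\chi$ of $F^\times$.

By Lemma \ref{tame}, some such $\chi_E$ fixes the constituent $\tau_1$ of Lemma
\ref{clifford}. Being invariant under $W_F$, it fixes every $\tau_j$. So $\phi$ and
$\phi\otimes\chi$ have the same trace on $W_E$. Both traces vanish outside $W_E$, by
\eqref{A}. Hence $\chi\in X(\phi)=X$ and $\chi_E=1$, a contradiction.

Suppose that $\ell$ divides $d$. Then both $X$ and $Y$ contain $(\ZZ/\ell\ZZ)^2$. Hence
$\mu_\ell\subset F$, and $Y$ contains every character of $K^\times$ of order $\ell$.

Let $V_1$ be an isotypic component of $\phi_E$. By Lemma \ref{clifford} it is a joint
eigenspace of the $A_\chi$ with $\chi\in R$, so it is stable under $W_K$. We may write
$V_1=\CC^d\otimes U$ with $\dim U=k$. Here the $A_\chi$, $\chi\in X$, act on the first
factor through an irreducible projective representation of $Y$, and $W_E$ acts irreducibly
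on the second factor. Let $H$ be given by Lemma \ref{heisenberg}. For $w\in W_K$, the
operator $(H(w)^{-1}\otimes1)\phi(w)$ on $V_1$ commutes with all the $A_\chi$. Therefore
$W_K$ acts on $V_1$ as $H\otimes\tau$ for a representation $\tau$ on $U$, and $\tau_E$ is
irreducible.

By Lemma \ref{tame}, $\tau$ has a self-twist of order $\ell$. It lies in $Y$, so it is trivial
on $W_E$. Its intertwining operator is then a non-scalar operator commuting with $\tau_E$,
a contradiction.

\emph{Sufficiency.} Let $H$ be attached to $(Y,c)$ by Lemma \ref{heisenberg}. We choose a
parameter $\tau$ over $K$ of dimension $k$ as follows. For (1), and for (2) when $k=1$, let
$\tau$ be trivial on $W_K$ and irreducible on $\SL_2(\CC)$. For (2) when $k>1$, let $\tau$
be given by Lemma \ref{wild}. That lemma applies to $E/K$: the tame ramification index
divides $d^2$ and is prime to $p$, so it is prime to $k$.

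In all cases $\tau_E$ is irreducible. Put $\psi=H\otimes\tau$. As $H$ is scalar on $W_E$,
the commutant of $\psi_E$ is $\End(\CC^d)\otimes1$. As $H$ is irreducible, so is $\psi$.
The operators $B_y\otimes1$ show that $Y\subset X(\psi)$ and that $c_\psi$ restricts to $c$
on $Y$.

Let $\phi$ be obtained from $\psi$ by Lemma \ref{induction}. It is irreducible of dimension
$rdk$, and it is supercuspidal in case (2). Moreover $X\subset X(\phi)$, and $c_\phi$
restricts to $c$ on $X$.

It remains to show that every $\chi\in X(\phi)$ lies in $X$, that is, satisfies $\chi_E=1$.
We have $\chi_K\in X(\psi)$, and restricting to $E$ gives
\begin{equation}\label{twist}
\tau_E\otimes\chi_E\cong\tau_E.
\end{equation}
If $\tau$ is trivial on $W_K$, this says that $\chi_E=1$.

Otherwise, Lemma \ref{wild}(2) shows that $\chi_E$ is trivial on the principal units of $E$.
Taking determinants in \eqref{twist} gives $\chi_E^k=1$. The norm maps the roots of unity
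of $E$ of order prime to $p$ into the group in \eqref{norms}. The order of that group is
prime to $p$, hence prime to $k$ by hypothesis. So $\chi_E=\chi\circ N_{E/F}$ is trivial on
these roots of unity too, and is unramified. An operator realizing \eqref{twist} therefore
commutes with $\tau(I_E)$. It is a scalar by Lemma \ref{wild}(1), and so $\chi_E=1$.
\end{proof}

\subsection{$L$-packet Sizes for $\SL_n$ and Its Inner Forms}

\begin{thm}\label{inner}
Let $\SL_m(D)$ be an inner form of $\SL_n$. The sizes of its discrete $L$-packets are
exactly the divisors of $n\cdot\gcd(n,\omega_F(m))$, where $\omega_F(m)$ is given by
\eqref{omega}.
\end{thm}

\begin{proof}
Put $h=\gcd(n,\omega_F(m))$. Let $\phi$ be irreducible of dimension $n$, and put
$X=X(\phi)$. Let $R$ be the radical of $c_\phi$, and write $X/R\cong B\times B$. Since
$\zeta_G$ has kernel $\mu_m(\CC)$, the radical of $\beta_G=\zeta_G\circ c_\phi$ is
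$\{\chi:\chi^m\in R\}$. Denote $m$-torsion subgroups by $[m]$. By Proposition \ref{count},
\begin{equation}\label{size}
|\Pi_\vp(G)|=ra^2,\qquad a=|B[m]|.
\end{equation}
Now $ra$ divides $rd$, which divides $n$. Also $B[m]\times B[m]$ is isomorphic to a quotient
of $X/X^m\cong X[m]\subset\cX_m$, so $a$ divides $\omega_F(m)$. Hence $a$ divides $h$, and
$ra^2$ divides $nh$.

Conversely, let $s$ divide $nh$, and put $a=s/\gcd(s,n)$. Then $a$ divides $h$, so it
divides both $n$ and $s$. Put $r=\gcd(s,n)/a$. We have
\begin{equation}\label{choice}
s=ra^2,\qquad ra=\gcd(s,n).
\end{equation}
As $a$ divides $\omega(\cX_m)$, there is a group $B$ of order $a$ such that $B\times B$
embeds in $\cX_m$. Let $a_1,a_2,\dots$ be the invariant factors of $B$, and let $X$ be the
group with invariant factors
\[
ra_1,\ a_1,\ a_2,\ a_2,\ a_3,\ a_3,\ \dots.
\]
The first of these divides $n$, which is the first invariant factor of $\cX_n$. The others
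agree with those of $B\times B\subset\cX_m\subset\cX_n$. So $X$ embeds in $\cX_n$.

Let $c$ be the pullback to $X$ of a non-degenerate alternating pairing on its quotient
$B\times B$. Its invariants are $r$ and $a$. By Theorem \ref{main}(1) and \eqref{size},
there is a discrete packet of size $s$.
\end{proof}

\begin{thm}\label{split}
Put $g=\gcd(n,q-1)$. The sizes of the $L$-packets of $\SL_n(F)$ are exactly the divisors
of $n\,n_p\,g$. The sizes of the supercuspidal $L$-packets are exactly the divisors of
$n\,n_p\,g$ which are multiples of $g$.
\end{thm}

\begin{proof}
The packet attached to a parameter $\phi$ has size $|X|$, where $X=X(\phi)$. By Theorem
\ref{inner} and \eqref{omegan}, every divisor of $n\,n_p\,g$ occurs.

Let $\phi$ be arbitrary. The group $X$ permutes the classes of irreducible constituents of
$\phi$ and preserves their multiplicities. Let $\phi_1$ be a constituent, let $X_1$ be its
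stabilizer, and let $r_1,d_1$ be the invariants of $(X_1,c_{\phi_1})$. The orbit of $\phi_1$
has total dimension $[X:X_1]\dim\phi_1$. By Lemma \ref{clifford} this is a multiple of
$[X:X_1]r_1d_1=|X|/d_1$, and by \eqref{rd} it is a multiple of $|X|/\omega(X)$.

Summing over the orbits shows that $|X|/\omega(X)$ divides $n$. The number $\omega(X)$
divides both $|X|/\omega(X)$ and $\omega_F(n)$, so it divides $n_p\,g$ by \eqref{omegan}.
Hence $|X|$ divides $n\,n_p\,g$.

Next let $\phi$ be supercuspidal, with $r,d,k,e$ as in Theorem \ref{main}, and let
$\ell\neq p$ be a prime. If $\ell\nmid k$, the $\ell$-part of $n$ divides $rd$. If
$\ell\mid k$, the $\ell$-part of $q-1$ divides $e$. Both $rd$ and $e$ divide $|X|$, so $g$
divides $|X|$.

Finally, let $s$ be a multiple of $g$ dividing $n\,n_p\,g$. Take $(X,c)$ as in the proof of
Theorem \ref{inner}, with $m=n$. By \eqref{choice} we have $d=a$ and $k=n/\gcd(s,n)$.
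Let $\ell\neq p$ be a prime dividing $k$, and let $\ell^v$ be the $\ell$-part of $s$. Then
$\ell^v$ is smaller than the $\ell$-part of $n$. Thus $\ell\nmid d$, and the $\ell$-part of
$X$ is cyclic of order $\ell^v$. Since $g$ divides $s$, the $\ell$-part of $q-1$ divides
$\ell^v$.

We are free to choose the embedding of each primary part of $X$ in $\cX_n$. For each such
$\ell$, send a generator to a character of order $\ell^v$ which is faithful on the
$\ell$-part of $\mu_{q-1}(F)$; it exists because its value on a uniformizer can be any
primitive $\ell^v$-th root of unity. Then $\ell\nmid(q-1)/e$. Theorem \ref{main}(2) now
gives a supercuspidal packet of size $s$.
\end{proof}

\section{$L$-packets for $\GSpin_4$ and its inner forms}\label{sec4}

This case was largely settled in \cite[\S 5.3]{AC}. The pairing gives a short complete
statement.

\begin{pro}\label{four}
Let $G$ be an inner form of $\GSpin_4$, and let $\vp$ be relevant for $G$. Then $\cS_\vp$
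has order $1$, $2$ or $4$, and each order occurs for a discrete packet.
\begin{enumerate}
\item If $|\cS_\vp|\leq2$, the packet has size $|\cS_\vp|$ and multiplicity $1$.
\item If $|\cS_\vp|=4$, then $\cS_{\vp,\scn}\cong Q_8\times\ZZ/2\ZZ$, where $Q_8$ is the
quaternion group. For $\GSpin_4$, $\GSpin_4^{2,1}$, $\GSpin_4^{1,1}$ the sizes are $4,1,4$
and the multiplicities are $1,2,1$.
\end{enumerate}
\end{pro}

\begin{proof}
Each $X(\phi_j)$ is an elementary abelian $2$-group. If $\phi_j$ is reducible, $X(\phi_j)$
acts freely on its constituents and so has order at most $2$. If $\phi_j$ is irreducible,
then $rd$ divides $2$ by Lemma \ref{clifford}. So $|X(\phi_j)|\leq4$, and in the case of
equality $c_{\phi_j}$ is the unique non-degenerate alternating pairing. All three orders
occur by Theorem \ref{main}(1) and \eqref{S}, with $\phi_1=\phi_2$.

An alternating pairing on a cyclic group is trivial, which gives (1).

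In case (2) we have $X(\phi_1)=X(\phi_2)$, and both pairings equal the non-degenerate
pairing $c$. For each $j$, the operators $A_\chi$ of determinant one form a copy of $Q_8$.
So $\cS_{\vp,\scn}$ is the fiber product of two copies of $Q_8$ over $\cS_\vp$, which is
$Q_8\times\ZZ/2\ZZ$. Its commutator pairing is $(c,c)$. Thus $\beta_G$ is $1$, $c$, and
$c^2=1$ for the three groups, and Proposition \ref{count} applies.
\end{proof}

\begin{rem}\label{rem4}
In \cite[\S 5.3]{AC} the packet of $\GSpin_4^{1,1}$ with component group
$Q_8\times\ZZ/2\ZZ$ is assigned size $1$ and multiplicity $2$. However, the character
$\zeta_G$ of that form is trivial on the commutator $(-1,-1)$, so the size is $4$. The
abelian group of order $16$ allowed there does not occur.
\end{rem}

\section{$L$-packets for $\GSpin_6$ and its inner forms}\label{sec6}

\subsection{Internal Structure of the $L$-packets}
Let $(\eta,\phi)$ be a lift of $\vp$, and put $X=X(\phi)\cap\cX_2\cong\cS_\vp$. When $\phi$
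is irreducible, we call the pair of invariants $(r,d)$ of $(X,c_\phi)$ the \emph{type} of
$\vp$. We write $\mu_4$ for $\mu_4(\CC)$, and $\circ$ for the central product over
$\{\pm1\}$.

\begin{thm}\label{six}
\begin{enumerate}
\item Suppose that $\phi$ is irreducible. Then $\vp$ has one of the following six types,
and each type occurs over exactly the fields shown.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l}
(r,d) & |\cS_\vp| & \cS_{\vp,\scn} & \text{fields}\\ \hline
(1,1) & 1 & \mu_4 & \text{all}\\
(2,1) & 2 & \mu_4\times\ZZ/2\ZZ & \text{all}\\
(4,1) & 4 & \mu_4\times(\ZZ/2\ZZ)^2 & \text{all}\\
(1,2) & 4 & \mu_4\circ Q_8 & \text{all}\\
(2,2) & 8 & (\mu_4\circ Q_8)\times\ZZ/2\ZZ & p=2\\
(1,4) & 16 & \mu_4\circ Q_8\circ Q_8 & p=2,\ F\neq\QQ_2
\end{array}
\]
\item If $p=2$, every type which occurs over $F$ occurs with $\phi$ supercuspidal. If $p$
is odd, the types with $\phi$ supercuspidal are exactly $(2,1)$ and $(4,1)$.
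\item Suppose that $\phi$ is reducible. If it has a one-dimensional constituent, then
$|X|\leq4$ and $\cS_{\vp,\scn}\cong X$. Otherwise $|X|\leq8$ and
$\cS_{\vp,\scn}\cong X\times\ZZ/2\ZZ$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{clifford}, $rd$ divides $4$. This leaves the six types. The group $\cX_2$
has order $4$ if $p$ is odd, and order $2^{[F:\QQ_2]+2}$ if $p=2$. So the last column says
exactly that $\cX_2$ has a subgroup of order $rd^2$. Such a subgroup carries an alternating
pairing with invariants $r,d$, and Theorem \ref{main}(1) realizes it.

For $\chi\neq1$ in $X$, scale $A_\chi$ to be an involution. By \eqref{A} it is conjugate to
$-A_\chi$, so its eigenvalues are $1,1,-1,-1$ and its determinant is $1$. Choose a basis of
$X$ made of a basis of the radical and of mutually orthogonal hyperbolic pairs. The
corresponding involutions, together with $\mu_4$, generate $\cS_{\vp,\scn}$, which has
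order $4|X|$. Those from the radical are central. Each hyperbolic pair gives two
anticommuting involutions, whose multiples by $\sqrt{-1}$ generate $Q_8$. This gives the
third column.

(2) If $p=2$, then $k$ divides $4$, and the extra condition in Theorem \ref{main}(2) is
automatic.

Let $p$ be odd and let $\phi$ be supercuspidal. We apply Theorem \ref{main}(2) to the full
group $X(\phi)$, which is a $2$-group. It is not trivial, for otherwise $k=4$ and
$(q-1)/e=q-1$ is even. This excludes type $(1,1)$.

In type $(1,2)$ the pairing is non-degenerate on $X$. A square in $X(\phi)$ pairs trivially
with $X$, so $X(\phi)$ has no element of order $4$. Then $X(\phi)=X$ and $k=d=2$, which is
excluded as well.

To obtain the types $(2,1)$ and $(4,1)$, take for $X(\phi)$ the group of unramified
characters of order dividing $4$, respectively $\cX_2$, with the trivial pairing. In both
cases $k=1$.

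(3) The group $X$ acts freely on the classes of one-dimensional constituents. If there is
such a constituent, then $|X|\leq4$. The torus $\{\diag(t^{-3},t,t,t)\}$ then lies in
$S_{\vp,\scn}$ and contains $\mu_4$, so $\cS_{\vp,\scn}\cong X$.

Otherwise $\phi=\phi_1\oplus\phi_2$, with both summands irreducible of dimension $2$.
The identity component of $S_{\vp,\scn}$ is $\{\diag(t,t,t^{-1},t^{-1})\}$ if
$\phi_1\not\cong\phi_2$, and is $1\otimes\SL_2(\CC)$ if $\phi_1\cong\phi_2$. In both cases
it meets $\mu_4$ in $\{\pm1\}$. The stabilizer $X_1$ of $\phi_1$ in $X$ has index at most
$2$ and order at most $4$, so $|X|\leq8$.

We claim that a basis of $X$ can be represented by involutions $A_\chi$ which commute up
to sign. Let $A_{\chi,j}$ denote an involution satisfying \eqref{A} for $\phi_j$. If
$X=X_1$, take $A_{\chi,1}\oplus A_{\chi,2}$. The pairings $c_{\phi_1}$ and $c_{\phi_2}$
agree on $X$, as in the proof of Proposition \ref{four}, so the commutators are $\pm1$.
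If $X=X_1\times\langle\nu\rangle$, then $\phi\cong\phi_1\otimes(1\oplus\nu)$. Take
$A_{\chi,1}\otimes1$ for $\chi\in X_1$, and
$1\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for $\nu$.
This proves the claim.

These involutions have determinant $1$, as in (1). Their images in $\cS_{\vp,\scn}$
commute, because $-1$ lies in the identity component. So they split the central extension
of $X$ by $\mu_4/\{\pm1\}$.
\end{proof}

\subsection{$L$-packet Sizes for $\GSpin_6$ and Its Inner Forms}

\begin{thm}\label{sizes6}
\begin{enumerate}
\item For $\GSpin_6$ and $\GSpin_6^{2,0}$, every $L$-packet has size $|\cS_\vp|$ and
multiplicity $1$. For each of these groups the sizes which occur are exactly
\[
\begin{cases}
1,\ 2,\ 4, & \text{if } p\neq2,\\
1,\ 2,\ 4,\ 8, & \text{if } F=\QQ_2,\\
1,\ 2,\ 4,\ 8,\ 16, & \text{if } p=2 \text{ and } F\neq\QQ_2.
\end{cases}
\]
\item For $\GSpin_6^{1,0}$, a packet of type $(r,d)$ has size $r$ and multiplicity $d$.
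The sizes which occur are $1,2,4$. The multiplicities which occur are $1,2,4$ if $p=2$ and
$F\neq\QQ_2$, and $1,2$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{six}, all commutators in $\cS_{\vp,\scn}$ lie in the image of
$\{\pm1\}\subset\mu_4$. For the two groups in (1) we have $\zeta_G(-1)=1$, so $\beta_G$ is
trivial. For $\GSpin_6^{1,0}$, the relevant parameters are those with $\phi$ irreducible.
Here $\zeta_G(-1)=-1$, so $\beta_G$ is the restriction of $c_\phi$ to $X$. A parameter with
$\phi$ irreducible is relevant for all three groups. The theorem now follows from
Proposition \ref{count} and Theorem \ref{six}.
\end{proof}

\begin{rem}\label{rem6}
It is shown in \cite[\S 6.3]{AC} that the size of a packet divides
$|F^\times/(F^\times)^2|$, and this agrees with Theorem \ref{sizes6}. The list $1,2,4,8$
given there for $p=2$ is valid only for $F=\QQ_2$.

Over any other $2$-adic field, choose subgroups $Y_1,Y_2\subset\cX_2$ of order $4$ with
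$Y_1\cap Y_2=1$. Let $H_1,H_2$ be the two-dimensional representations attached to them by
Lemma \ref{heisenberg}. Then $\phi=H_1\otimes H_2$ gives a supercuspidal packet of
$\GSpin_6(F)$ with sixteen members. The corresponding packet of $\GSpin_6^{1,0}(F)$ has
one member, of multiplicity four.
\end{rem}

\begin{thebibliography}{ABPS16}

\bibitem[AC]{AC}
M.~Asgari and K.~Choiy, \emph{Local Langlands conjecture for $p$-adic $\GSpin_4$,
$\GSpin_6$, and their inner forms}, Forum Math. \textbf{29} (2017), 1261--1290.
Our references and corrections are to the arXiv version (first posted October 2015).

\bibitem[ABPS16]{ABPS16}
A.-M. Aubert, P.~Baum, R.~Plymen, and M.~Solleveld, \emph{The local Langlands
correspondence for inner forms of $\SL_n$}, Res. Math. Sci. \textbf{3} (2016), Paper 32.

\bibitem[AMS22]{AMS22}
A.-M. Aubert, A.~Moussaoui, and M.~Solleveld, \emph{Affine Hecke algebras for classical
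$p$-adic groups}, preprint (2022).

\bibitem[BH14]{BH14}
C.~J. Bushnell and G.~Henniart, \emph{Langlands parameters for epipelagic representations
of $\GL_n$}, Math. Ann. \textbf{358} (2014), 433--463.

\bibitem[BK93]{BK93}
C.~J. Bushnell and P.~C. Kutzko, \emph{The admissible dual of $\SL(N)$. I}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{26} (1993), 261--280.

\bibitem[GK82]{GK82}
S.~S. Gelbart and A.~W. Knapp, \emph{$L$-indistinguishability and $R$ groups for the
special linear group}, Adv. in Math. \textbf{43} (1982), 101--121.

\bibitem[GR10]{GR10}
B.~H. Gross and M.~Reeder, \emph{Arithmetic invariants of discrete Langlands parameters},
Duke Math. J. \textbf{154} (2010), 431--508.

\bibitem[HT01]{HT01}
M.~Harris and R.~Taylor, \emph{The geometry and cohomology of some simple Shimura
varieties}, Ann. of Math. Studies, vol. 151, Princeton University Press, 2001.

\bibitem[Hen00]{Hen00}
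G.~Henniart, \emph{Une preuve simple des conjectures de Langlands pour $\GL(n)$ sur un
corps $p$-adique}, Invent. Math. \textbf{139} (2000), 439--455.

\bibitem[HS12]{HS12}
K.~Hiraga and H.~Saito, \emph{On $L$-packets for inner forms of $\SL_n$}, Mem. Amer. Math.
Soc. \textbf{215} (2012), no.~1013.

\bibitem[Koc77]{Koc77}
H.~Koch, \emph{Classification of the primitive representations of the Galois group of local
fields}, Invent. Math. \textbf{40} (1977), 195--216.

\bibitem[LL79]{LL79}
J.-P. Labesse and R.~P. Langlands, \emph{$L$-indistinguishability for $\SL(2)$}, Canad. J.
Math. \textbf{31} (1979), 726--785.

\bibitem[Moe14]{Moe14}
C.~M{\oe}glin, \emph{Paquets stables des s\'eries discr\`etes accessibles par endoscopie
tordue; leur param\`etre de Langlands}, Contemp. Math., vol. 614, Amer. Math. Soc., 2014,
pp.~295--336.

\bibitem[MS84]{MS84}
A.~Moy and P.~J. Sally, Jr., \emph{Supercuspidal representations of $\SL_n$ over a $p$-adic
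field: the tame case}, Duke Math. J. \textbf{51} (1984), 149--161.

\bibitem[Neu54]{Neu54}
B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc.
\textbf{29} (1954), 236--248.

\bibitem[Ser77]{Ser77}
J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, Algebraic
number fields (Durham, 1975), Academic Press, 1977, pp.~193--268.

\bibitem[Ser79]{Ser79}
J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics, vol.~67, Springer, 1979.

\bibitem[Tad92]{Tad92}
M.~Tadi\'c, \emph{Notes on representations of non-Archimedean $\SL(n)$}, Pacific J. Math.
\textbf{152} (1992), 375--396.

\bibitem[Zin83]{Zin83}
E.-W. Zink, \emph{Lokale projektive Klassenk\"orpertheorie II}, Math. Nachr. \textbf{114}
(1983), 123--150.

\end{thebibliography}
\end{document}
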